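\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\bdd}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\quad}

\title{Integer surgeries on knots with unknotting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a knot $K$ is unknotted by one crossing change, a construction of Piccirillo gives, for each integer $n$, a knot $K_n$ with the same $n$--surgery. The construction does not say whether $K_n$ differs from $K$. We show that it does, except when $K$ is a doubled knot or $n$ is twice the sign of the crossing. So an unknotting number one knot that is not a double has at most one characterizing integer slope. We also show that its $0$--surgery is shared by infinitely many knots.
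\end{abstract}

\maketitle

\section{Background}

Given a knot $K\subset S^3$ and a slope $r$, does the oriented manifold $S^3_r(K)$ determine $K$? If so, $r$ is said to \emph{characterize} $K$. If not, how many knots share the surgery? For an integer $n$, do they also share the \emph{trace} $X_n(K)$, the $4$--ball with an $n$--framed $2$--handle attached along $K$? Every knot has characterizing slopes, by Lackenby \cite{La}, but integer slopes often fail to characterize. Knots with unknotting number one are a main source of examples:

\begin{itemize}
\item Osoinach \cite{Os} twisted along an annulus to produce infinitely many knots with one $0$--surgery. Abe, Jong, Omae and Takeuchi \cite{AJOT} observed that every unknotting number one knot can be twisted in this way. The resulting knots have been told apart in particular cases, for example for $6_3$ by Abe and Tagami \cite{AT1}. See \cite{AJLO} for other integer slopes.

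\item Piccirillo \cite{Pi} built from an unknotting crossing of $K$ a knot with the same $0$--trace, now called a \emph{Piccirillo friend} of $K$. Her construction combines with a theorem of Baker and Motegi \cite{BM} to show that, unless $K$ is a doubled knot, only finitely many integer slopes characterize $K$ (see also \cite{AT2}). That argument concerns large $|n|$, and does not decide any slope fixed in advance.

\item Kegel and Spreer \cite{KS} computed the Piccirillo friends of several hundred knots. This led them to a conjecture \cite[Conjecture 5.5]{KS} about when a knot is its own friend, for some unknotting crossing or for all of them.
\end{itemize}

Here a \emph{doubled knot} is a non-trivial twisted Whitehead double, possibly of the unknot. The results above might suggest:

\medskip
{\bf Naive Conjecture}\quad No integer slope characterizes a knot with unknotting number one.

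\medskip
This fails. Every slope characterizes the trefoil and the figure-eight knot (Ozsv\'ath and Szab\'o \cite{OS}), and $0$ characterizes $5_2$ (Baldwin and Sivek \cite{BS}). These are all doubled knots. We prove that for every other unknotting number one knot the naive conjecture holds, with at most one exceptional slope. We also determine exactly when a knot is its own friend.

The setting can be described in the language of Scharlemann \cite{Sc}. Let $a$ be the short arc joining the two strands at an unknotting crossing. A regular neighborhood $W$ of $K\cup a$ is a genus two handlebody. The complements of $K$ and of the unknot arise from $S^3-W$ by refilling two meridians of $W$ whose boundaries meet four times. To compare refillings this close together, Scharlemann, extending an argument of Gabai \cite{Ga2}, pushes the boundary of a meridian out into $S^3-W$ and performs Dehn surgery on it. Our surgery curves can likewise be viewed as three meridians of $W$. One gives the crossing circle, and surgery on it controls a Seifert surface. The other two encircle the arcs into which $a$ divides the unknot. Once they are clasped, surgery on them produces the friends.

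\section{A theorem and its converse}

Homeomorphisms of $3$--manifolds are taken to preserve orientation, and $\eta(\cdot)$ denotes a regular neighborhood. Let $K$ have unknotting number one and genus $g$. Fix a diagram with a crossing whose change gives an unknot $U$. After a reflection, which negates all slopes, we may assume that the crossing is positive. Call its over-strand the \emph{first} strand and its under-strand the \emph{second}. Turning the diagram over exchanges the two, so each crossing gives two versions of what follows. All arguments apply to both.

The knot $K$ is the band sum of $U$ with a meridian $m$ of the second strand, by a short band that runs along $a$ to the first strand. Stretch $m$ along the band until its tip lies beside the first strand, running in the opposite direction. Let $m'$ be a small circle around these two arcs, oriented so that
\[ \lk(m,U)=\lk(m',U)=1,\qquad \lk(m,m')=-1 . \]
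Then $m$ and $m'$ bound disks $D$ and $D'$ that meet in one clasp, and each disk meets $U$ once.

Let $X(p,q)$ be the $4$--manifold with a $1$--handle given by $U$ as a dotted circle, and with $2$--handles on $m$ and $m'$ framed $p$ and $q$. Either $2$--handle cancels the $1$--handle, so $X(p,q)$ is a knot trace in two ways. The generator $m-m'$ of its second homology has square $p+q+2$.

Slide $m$ over $U$ at its tip. This turns $m$ into $K$ and leaves $m'$ encircling $U$ alone. Write $R$ for $U$ when it is regarded in this way as a curve in the complement of $K$. Cancelling $R$ against $m'$ shows that $X(n-2,0)=X_n(K)$.

\begin{defin}
$K_n$ is the knot that $m'$ becomes when the $1$--handle of $X(n-2,0)$ is cancelled against $m$.
\end{defin}

Thus $X_n(K_n)\cong X_n(K)$ and $S^3_n(K_n)\cong S^3_n(K)$. For $n=0$ this is Piccirillo's construction. After the slide, $m'$ is isotopic to the core of the surgery on $R$. So the exterior of $K_n$ is $S^3_n(K)-\eta(R)$, and $R$ is the core of the $n$--surgery on $K_n$.

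Here is the main result.

\begin{thm}\label{thm:main}
Suppose $K$ has genus $g\ge2$ and is unknotted by changing a positive crossing. Then
\begin{enumerate}
\item $K_n$ has genus $1+|n-1|(g-1)$;
\item $K_n$ is not isotopic to $K$ for any $n\ne2$;
\item infinitely many pairwise non-isotopic knots have $0$--surgery $S^3_0(K)$.
\end{enumerate}
\end{thm}

Besides standard $3$--manifold theory we use the following published results.

\begin{itemize}
\item[(A)] (Scharlemann and Thompson \cite[3.1, 3.2]{ST}, as stated in \cite[2.1, 2.2]{CL}) Let $C$ be the crossing circle of a crossing change that unknots a non-trivial knot. Then the knot has a minimal genus Seifert surface $F$ that is a plumbing of a Hopf band with another surface, and $C$ is disjoint from $F$ and encircles the Hopf band. The knots with genus one and unknotting number one are exactly the doubled knots.

\item[(B)] (Gabai \cite[Section 8]{Ga3}) The $0$--surgery on a non-trivial knot is irreducible, and a minimal genus Seifert surface caps off in it to a norm-minimizing surface.

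\item[(C)] (Gordon and Luecke \cite{GL}) No non-trivial surgery on a non-trivial knot gives $S^3$. Hence knots with homeomorphic oriented exteriors are isotopic.
\end{itemize}

\begin{lemma}\label{lemma:S}
$U$ has a Seifert surface of genus at most $g-1$ that meets each of $m$ and $m'$ once and misses the interior of $a$.
\end{lemma}

\begin{proof}
Take $F$ as in (A). It meets the crossing disk in circles and one arc, which we may take to be $a$. Shrink the disk so that there are no circles. Twisting along the disk turns $F$ into a genus $g$ Seifert surface for $U$ that contains $a$. As $U$ is trivial, this surface compresses to one side. Push the interior of $a$ to the other side, compress, and discard any closed component. The curves $m$ and $m'$ may be taken very close to $a$. Each then meets the new surface once, where it encircles $U$.
\end{proof}

Before proving Theorem \ref{thm:main} we give a converse, which shows that both exclusions in its second part are needed.

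\begin{thm}\label{thm:converse}
If $g=1$ or $n=2$ then $K_n$ is isotopic to $K$.
\end{thm}

\begin{proof}
If $g=1$, the surface of Lemma \ref{lemma:S} is a disk. The $0$--framed parallel of $U$ used in the slide can be chosen disjoint from it. So $K$ meets the disk once, and $R$ is a meridian of $K$. Then $R$ is isotopic in $S^3_n(K)$ to the core of the surgery, and (C) applies.

If $n=2$, the exteriors of $K$ and $K_2$ are the exteriors in $\bdd X(0,0)$ of the cores of the surgeries on $m$ and $m'$. The first core is isotopic to a meridian of $m$. Since $m'$ has framing $0$, the twice-punctured disk $D'$ caps off to an annulus from that meridian to a meridian of $U$. By the same argument with $D$, the second core is isotopic to a meridian of $U$. Again (C) applies.
\end{proof}

Together with (A), the two theorems give:

\begin{cor}\label{cor:main}
For a knot $K$ with unknotting number one the following are equivalent:
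\begin{itemize}
\item $K$ is a doubled knot;
\item every Piccirillo friend of $K$, for every unknotting crossing, is isotopic to $K$;
\item some Piccirillo friend of $K$ is isotopic to $K$.
\end{itemize}
If $K$ is not a doubled knot and has an unknotting crossing of sign $\epsilon$, then no integer slope other than $2\epsilon$ characterizes $K$. If it has unknotting crossings of both signs, for instance if it is amphicheiral, then no integer slope does.
\end{cor}

The first step toward Theorem \ref{thm:main} disposes of every slope but $0$.

\begin{prop}\label{prop:genus}
If $g\ge2$ then $K_n$ has genus $1+|n-1|(g-1)$.
\end{prop}

\begin{proof}
Let $M=S^3_0(U)-\eta(m\cup m')$. It is the exterior of a winding number one knot in a solid torus, so it is irreducible and $\bdd$--irreducible. Filling $\bdd\eta(m)$ with slope $n-2$ gives the exterior of $K_n$. Filling $\bdd\eta(m')$ with slope $0$ gives the exterior of $K$.

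Let $u,\mu,\mu'$ be the meridians of $U,m,m'$. Then $H_1(M)$ is free on $u$ and $\mu$, with $\mu'=-\mu$. The longitudes of $m$ and $m'$ are $u+\mu$ and $u-\mu$. Let $\sigma,\tau\in H^1(M)=H_2(M,\bdd M)$ be the basis dual to $\mu,u$, and put
\[ \phi_n=\sigma+(1-n)\tau. \]
This class is primitive on both boundary tori and vanishes on the slope $n-2$ of $\bdd\eta(m)$. The class $\phi_0$ also vanishes on the slope $0$ of $\bdd\eta(m')$. Let $x$ be the Thurston norm of $M$.

\step{Claim 1}{\sl $x(\phi_n)=2+|n-1|(2g-2)$.}

\step{Proof of Claim 1}Resolve the clasp in $D\cup(-D')$ to get an annulus with boundary $m-m'$. It meets $U$ twice, with opposite signs. Tubing along $U$ gives a twice-punctured torus $\Sigma$ that represents $\sigma$. The surface of Lemma \ref{lemma:S}, capped off in $S^3_0(U)$, gives a twice-punctured surface $S$ that represents $\tau$. Hence $x(\sigma)\le2$ and $x(\tau)\le 2g-2$.

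A norm-minimizing surface for $\phi_n$ can be chosen with one boundary curve on each torus. Neither curve is null-homologous in $M$, so both lie on one component. Capping off the curve on $\bdd\eta(m)$ gives a Seifert surface for $K_n$. By Theorem \ref{thm:converse} it follows that $x(\sigma-\tau)=x(\phi_2)\ge2g$. Capping off the other curve when $n=0$ shows that $x(\sigma+\tau)\ge2g$. So all four inequalities are equalities. For $k\ge1$ we then have
\[ x(\sigma)+k\,x(\tau)\ \ge\ x(\sigma\pm k\tau)\ \ge\ k\,x(\sigma\pm\tau)-(k-1)\,x(\sigma), \]
and both ends equal $2+k(2g-2)$. This proves Claim 1.

\medskip
In particular $K_1$ has genus at most one. It is non-trivial by (C), since $S^3_1(K_1)\cong S^3_1(K)$. So assume $n\neq1$. It remains to see that filling does not lower the norm by more than capping off does. See Baker and Taylor \cite{BT} for general results of this kind; here a product disk suffices.

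The surfaces $\Sigma$ and $S$ are norm-minimizing with negative Euler characteristic, so they are incompressible. Their boundaries meet once on each torus. Isotope them to meet in essential circles and a single arc, which runs from $\bdd\eta(m)$ to $\bdd\eta(m')$. Form the oriented sum of $\Sigma$ with $|n-1|$ parallel copies of $\pm S$, representing $\phi_n$. The sum has no sphere or disk components. Its closed components are trivial in $H_2(M,\bdd M)$; discard them. By Claim 1, what remains is a connected norm-minimizing surface $P$ of genus $1+|n-1|(g-1)$, with one boundary curve on each torus.

\step{Claim 2}{\sl $P$ caps off to a minimal genus Seifert surface $\hat P$ for $K_n$.}

\step{Proof of Claim 2}$N=M-\eta(P)$ is a taut sutured manifold with two annular sutures. Resolving an arc of intersection leaves a rectangle stretched between the two new sheets, from the positive side of one to the negative side of the other. This is a product disk in $N$ that crosses each suture once. A neighborhood of the disk and the sutures is $(\text{pair of pants})\times I$.

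The complement of $\hat P$ is obtained from $N$ by attaching $D^2\times I$ to the suture on $\bdd\eta(m)$. That turns the pair of pants into an annulus. So does decomposition along the product disk, and the two sutured manifolds that result are the same. Decomposition along a product disk preserves tautness \cite[Lemma 3.12]{Ga1}. Hence the complement of $\hat P$ is taut, and $\hat P$ has minimal genus.
\end{proof}

\section{When the slope is zero}

Knots with the same $0$--surgery have the same genus, so a different argument is needed here. We compare the homotopy classes of the surgery cores. Assume throughout that $g\ge2$.

Put $Y=S^3_0(K)$ and $G=\pi_1(Y)$. By (B), $Y$ is irreducible and the surface $F$ of (A) caps off to an incompressible surface $\hat F$. Since $\hat F$ is norm-minimizing, every torus in $Y$ separates. Call a knot in $Y$ \emph{dual} to $J\subset S^3$ if it is the image of the surgery core under a homeomorphism $S^3_0(J)\to Y$.

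Let $t$ be the Wirtinger generator of the over-arc at the crossing and $t'$ that of one of the under-arcs. Set
\[ c=t\,t'^{-1},\qquad w_j=c^{\,j}\,t . \]
The other under-arc would give conjugates of these elements by $t^{\pm1}$. The element $w_0=t$ normally generates $G$ and represents a dual of $K$. The element $w_{-1}=t'$ is conjugate to $t$, so $c$ is a commutator. Up to orientation, $c$ represents the crossing circle $C$. A $\pm1$ surgery on $C$ turns $Y$ into $S^3_0(U)=S^1\times S^2$. In particular $G/\langle\!\langle c\rangle\!\rangle$ is cyclic.

\begin{lemma}\label{lemma:duals}
A dual of $K_0$ represents $w_1$. For each $j$ there is a knot $J_j\subset S^3$ with $0$--surgery $Y$ and with a dual that represents $w_j$.
\end{lemma}

\begin{proof}
The curve $R$ is dual to $K_0$. It runs parallel to $K$, except that along the first strand it passes beneath the second strand of $K$, at a negative crossing. So it is conjugate to $t'^{-1}\lambda t^k$ for some $k$, where $\lambda$ is the longitude of $K$ based at the over-arc. Since $\lk(R,K)=\lk(U,m)=1$ we have $k=2$. As $\lambda=1$ in $G$, the curve $R$ represents $t\,t'^{-1}t=w_1$.

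The knots $J_j$ are the annulus twists of \cite{Os,AJOT}. Shrink $m$ back to a small meridian. Resolving the clasp between its disk and a spanning disk for $U$ gives an annulus $A$ with boundary $U+m$. Arrange that the band from $U$ to $m$ crosses the interior of $A$ in ribbon arcs. The band and two thin collars of $\bdd A$ form an embedded pair of pants with boundary $K\cup L_1\cup L_2$, where $L_1$ is parallel to $m$. It induces the framing $0$ on $K$, since $K$ meets the rest of $A$ in pairs of points of opposite sign.

So $L_1\cup L_2$ bounds a subannulus of $A$ in $S^3$, and also an annulus in $Y$ that meets the surgery core once. The two annuli induce the same framings. Perform surgeries on $L_1$ and $L_2$ with coefficients $1/j$ and $-1/j$ relative to these framings. The first annulus shows that $S^3$ is unchanged, while $K$ becomes a new knot. The second shows that $Y$ is unchanged, while the surgery core is wound $j$ times around that annulus. So the new knot has $0$--surgery $Y$, and has a dual representing $L_1^{\pm j}\,t$, with $L_1$ based beside the over-arc.

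The loop $L_1$ passes once beneath the second strand, and otherwise only winds about the over-arc. It has linking number zero with $K$. So it reads $t't^{-1}=c^{-1}$, up to conjugation by a power of $t$. Index the new knots accordingly.
\end{proof}

\begin{lemma}\label{lemma:torus}
The element $c$ is non-trivial, and no non-trivial power of $c$ is freely homotopic into an embedded incompressible torus $T\subset Y$.
\end{lemma}

\begin{proof}
The crossing circle runs above a co-core of the Hopf band in $F$ and returns below it. Slide one of these two arcs across the product disk of the Hopf band (see \cite[Section 2]{CL}). This isotopes $C$ to the core of the band. So we may regard $C$ as a non-separating simple closed curve in $\hat F$, and $c\ne1$. Suppose that a non-trivial power of $c$ is homotopic into $T$.

\step{Claim}{\sl $C$ is isotopic in $Y$ to a curve on $T$.}

\step{Proof of Claim}Isotope $T$ to meet $\hat F$ minimally. Let $X$ be $Y$ cut along $\hat F$, and also along $T$ if $T\cap\hat F=\emptyset$. When $T\cap \hat F\neq\emptyset$, a loop in $T$ that can be homotoped off $\hat F$ is a power of a curve of $T\cap\hat F$; let the homotopy end on that curve. In either case the homotopy can be cut into a chain, possibly empty, of essential singular annuli in $X$.

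By the enclosing theorem \cite{JS,Jo}, each annulus deforms into a component of the characteristic submanifold of $X$. Such a component is either a Seifert piece meeting $\bdd X$ in a union of fibers, or an $I$--bundle over a surface of negative Euler characteristic. In a Seifert piece both ends of the annulus are powers of regular fibers. An $I$--bundle must be a product, since otherwise replacing its $\bdd I$--bundle by its frontier annuli would lower the norm of $\hat F$. So if one end of the annulus is a power of a simple curve, the other end is a power of a simple curve isotopic to it in $X$. Following the chain from $C$ proves the Claim.

\medskip
Thus $Y-\eta(C)$ is the union of $\Pi=(\text{pair of pants})\times S^1$ and the two sides $Y_1,Y_2$ of $T$. The filling that gives $S^1\times S^2$ is along the fiber of $\Pi$, since any other filling leaves $\bdd Y_1$ incompressible.

Tubing the crossing disk along $K$ gives a once-punctured torus in $Y-\eta(C)$, incompressible because $c\ne 1$. Its boundary has slope $0$, so meets the fiber once. Isotope it to meet $\bdd Y_1\cup\bdd Y_2$ minimally. Its intersection with $\Pi$ is then horizontal of degree one, and so is a single pair of pants. It therefore meets each $Y_i$ in a surface with one boundary curve. Since the total genus is one, one of these surfaces is a disk. That disk compresses $T$, a contradiction.
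\end{proof}

\begin{prop}\label{prop:zero}
If $0\le i<j$, no homeomorphism of $Y$ carries $w_j$ to a conjugate of $w_i^{\pm1}$.
\end{prop}

\begin{proof}
Suppose $\Phi$ is such a homeomorphism. We write $\Phi$ also for an automorphism of $G$ that it induces.

Let $\mathcal T$ be the Bass--Serre tree of the JSJ decomposition of $Y$; it may be a point. Since tori separate, the quotient $\mathcal T/G$ is also a tree. For a vertex $v$ write $G_v$ for its stabilizer and $P_v$ for its piece. By Thurston's hyperbolization theorem, each piece is one of the following:
\begin{itemize}
\item hyperbolic;
\item Seifert fibered over a hyperbolic orbifold;
\item the twisted $I$--bundle over the Klein bottle.
\end{itemize}
(If $Y$ is itself Seifert fibered then $\hat F$ is horizontal, so the base is hyperbolic.) Call pieces of the last kind \emph{flat}, and fiber them over the disk with two cone points of order $2$.

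For $\gamma\in G$ let $\|\gamma\|$ be the translation length on $\mathcal T$, which $\Phi$ preserves. Let $A_\gamma$ be the axis or fixed set. We use two standard facts \cite[Section 1]{CM}. If $A_\gamma\cap A_\delta=\emptyset$ then $\|\gamma\delta\|=\|\gamma\|+\|\delta\|+2\,d(A_\gamma,A_\delta)$. If $A_\gamma$ and $A_\delta$ are axes that meet, then $\|\gamma\delta\|=\|\gamma\|+\|\delta\|$, unless they share a segment along which $\gamma$ and $\delta$ translate in opposite directions.

\step{Case 1}$\|c\|>0$.

\medskip
It suffices to show that $\|w_k\|$ is strictly increasing for $k\ge0$.

Suppose $\|t\|>0$. Since $\|c^{-1}t\|=\|t'\|=\|t\|$, the axes of $c$ and $t$ share a segment, along which they translate in the same direction. So $\|w_k\|=k\|c\|+\|t\|$.

Suppose $\|t\|=0$. Then $A_t$ and $A_{t'}$ are disjoint. Let $[v,v']$ be the shortest segment from the first to the second, of length $d$. Let $e$ be the length of the part of it fixed by $t^2$. For $k\ge1$ the element $w_k$ is conjugate to $t^2t'^{-1}(tt'^{-1})^{k-1}$. Its axis is assembled from $2k$ translates of $[v,v']$ per period, and these overlap only at the corner belonging to $t^2$. So $\|w_k\|=2kd-2e$, provided $e<d$.

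Suppose instead that $e=d$. Then $t^2$ fixes an edge at $v$ that $t$ does not fix. So $P_v$ is Seifert fibered and $t$ has order two in its base orbifold group. Hence $A_t=\{v\}$, the vertex $v'$ is in the orbit of $v$, and $d\ge2$. The element $t^2$ is a non-trivial power of the fiber of $P_v$, and it fixes two edges at the next vertex $v''$ of $[v,v']$. Fibers of adjacent pieces do not match, so $P_{v''}$ is flat. Killing the groups of all other pieces then maps $G$ onto $\Z/2$ and kills $t$. This is impossible, since $t$ normally generates $G$.

\step{Case 2}$\|c\|=0$.

\medskip
For each piece that is not flat, fix a representation $\rho$ of its group in $PSL_2(\CC)$. For a hyperbolic piece take the holonomy compatible with the orientation. For a Seifert piece take a finite area hyperbolic structure on the base, using $\operatorname{Isom}(\mathbb H^2)\subset PSL_2(\CC)$.

By Lemma \ref{lemma:torus}, no non-trivial power of $c$ fixes an edge. So $c$ fixes a single vertex $v$, the piece $P_v$ is not flat, and $\rho(c)$ is loxodromic. (If $Y$ is Seifert fibered, use instead that $\pi_1(\hat F)$ injects into the base orbifold group.) Lift $\rho(c)$ to $SL_2(\CC)$, with trace $2\cosh\ell$ and $\operatorname{Re}\ell>0$. Since $\|c^{-1}t\|=\|t\|$, the vertex $v$ lies in $A_t$. We now define a sequence $f(k)$, $k\in\Z$.

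If $\|t\|=0$ then $t\in G_v$. Lift $\rho(t)$ and put
\[ f(k)=\tr\big(\rho(c)^k\rho(t)\big). \]

If $\|t\|>0$, let $e_-$ and $e_+$ be the edges by which the axis of $t$ enters and leaves $v$. The edges $e$ at $v$ correspond to the parabolic fixed points of $\rho(G_v)$. Choose vectors $\xi_e\in\CC^2$ over these points, equivariantly up to sign, and do the same equivariantly at every vertex that is not flat. Put
\[ f(k)=\det\big(\xi_{e_-},\,\rho(c)^k\xi_{e_+}\big). \]
To interpret this, call a pair of distinct edges at a vertex a \emph{turn}. An element with an axis determines a list of $G$--orbits of turns, those along one period of the axis. The list is unchanged, up to order, by conjugation and inversion. The translates of $[t^{-1}v,v]$ under $w_k$ fit end to end, and at $v$ they use the edges $e_-$ and $c^ke_+$. If these edges coincide, that is if $f(k)=0$, then $\|w_k\|<\|t\|$. Otherwise the list of $w_k$ is the list of $t$ with the one turn $\{e_-,e_+\}$ replaced by $\{e_-,c^ke_+\}$.

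\step{Claim 1}{\sl $f(-1)=\pm f(0)\ne0$.}

\step{Proof of Claim 1}If $\|t\|>0$ then $f(0)\neq0$. The conjugate elements $t$ and $t'=w_{-1}$ have the same list. So $\{e_-,c^{-1}e_+\}$ is a turn in the orbit of $\{e_-,e_+\}$, and $f(-1)=\pm f(0)$.

Suppose $\|t\|=0$. If $t$ fixes only $v$, then $t$ and $t'$ are conjugate in $G_v$. Otherwise both are peripheral in $G_v$ and have trace $\pm2$. Either way $f(-1)=\pm f(0)$.

Suppose further that $f(0)=0$. Then $P_v$ is Seifert fibered and $t^2$ is a power of its fiber. Since $t$ generates $H_1(Y)=\Z$, the class of the fiber divides $2$. So the base is orientable and all its cone points have order $2$. Also $t$ fixes only $v$, so $c$ is a commutator in $G_v$. If $P_v$ has two or more boundary tori, each of them injects into $H_1(P_v)$. Abelianizing $G_v$ then gives a graph of groups containing $\Z^2$, which cannot be a quotient of the cyclic group $G/\langle\!\langle c\rangle\!\rangle$. So $P_v$ has at most one boundary torus. Now $G$ maps onto the orbifold group of the base with its boundary capped by a disk. As $H_1(Y)$ is cyclic, this orbifold is a sphere with at most two cone points. Then the base of $P_v$ is not hyperbolic, a contradiction. This proves Claim 1.

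\medskip
By the Cayley--Hamilton theorem, $f(k+1)+f(k-1)=2\cosh\ell\cdot f(k)$. With Claim 1 this gives a constant $B\ne0$ such that
\begin{equation}\label{eq:f}
f(k)=B\cosh\big((k+\tfrac12)\ell\big)\ \text{ for all }k,\quad\text{or}\quad
f(k)=B\sinh\big((k+\tfrac12)\ell\big)\ \text{ for all }k.
\end{equation}
In particular $f$ never vanishes.

\step{Claim 2}{\sl $P_v$ is not hyperbolic.}

\step{Proof of Claim 2}Suppose it is. We show that $f(i)^2=f(j)^2$. By \eqref{eq:f} this gives $\cosh((2i+1)\ell)=\cosh((2j+1)\ell)$, which is impossible as $\operatorname{Re}\ell>0$.

Suppose $\|t\|=0$. By Mostow--Prasad rigidity, $\Phi$ preserves squares of traces in hyperbolic pieces. An element that fixes more than one vertex has squared trace $4$ at each hyperbolic vertex that it fixes. So $f(i)^2=f(j)^2$.

Suppose $\|t\|>0$. We first check that $e_-$ and $e_+$ lie over the same torus of $\bdd P_v$. Since $c$ is the commutator of $t$ with another element, there is a map of a once-punctured torus to $Y$ whose image group contains $t$ and whose boundary is a loop in $P_v$ representing $c$. Make it transverse to the JSJ tori, with as few preimage curves as possible. None of these curves is inessential, and by Lemma \ref{lemma:torus} none is boundary parallel. So they are parallel and non-separating, and their images are non-trivial because $c\ne1$. They cut the surface into a pair of pants, which maps to $P_v$, and a chain of essential annuli. The annuli do not map to the hyperbolic piece $P_v$. Since tori separate, both ends of the chain map to the same torus of $\bdd P_v$. So $t$ is homotopic to a loop that misses the rest of $\bdd P_v$, as required.

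Each torus of $\bdd P_v$ has a distinguished slope, the one that is rationally null-homologous on the side away from $P_v$. Scale $\xi_e$ so that this slope acts by $\zeta\mapsto\zeta\pm\det(\xi_e,\zeta)\,\xi_e$, and do likewise at all hyperbolic vertices. For the edges over one torus, this determines the $\xi_e$ up to signs and a common fourth root of unity. So $\det(\xi_e,\xi_{e'})^2$ is an invariant of turns whose two edges lie over one torus, and by rigidity $\Phi$ preserves it. The lists of $w_i$ and $w_j$ differ in a single entry, and $\Phi$ carries one list to the other. Hence those two entries have the same invariant, which says that $f(i)^2=f(j)^2$.

\step{Claim 3}{\sl $P_v$ is not Seifert fibered.}

\step{Proof of Claim 3}Suppose it is. The orientation character of its base is trivial on the boundary tori, so it extends over $G$ and vanishes on the commutator $c$. Thus $\ell$ can be taken real. By \eqref{eq:f}, $|f(i)|<|f(j)|$.

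For $\gamma$ of the form $\Phi^r(w_k)$ define a size $s(\gamma)$ as follows. If $\|t\|=0$, let $s(\gamma)=|\tr\rho(\gamma)|$, computed at any non-flat Seifert vertex fixed by $\gamma$. (If there is a choice of vertex, the value is $2$.) If $\|t\|>0$, let $s(\gamma)$ be the sum of $|\det(\xi_e,\xi_{e'})|$ over the turns in the list of $\gamma$ that lie at non-flat Seifert vertices. The size is unchanged by conjugation and inversion. It takes only finitely many values below any given bound, because a finite area hyperbolic orbifold has only finitely many closed geodesics, and finitely many geodesic arcs orthogonal to fixed horocycles, of bounded length.

We have shown that $s(w_i)<s(w_j)$. The derivation of \eqref{eq:f} applies equally to $\Phi^r(t)$ and $\Phi^r(t')$, for any $r$. Therefore
\[ s\big(\Phi^{r+1}(w_j)\big)=s\big(\Phi^r(w_i)\big)<s\big(\Phi^r(w_j)\big)\qquad\text{for all } r\ge0 . \]
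This is an infinite decreasing sequence of sizes, a contradiction.

\medskip
Claims 2 and 3 leave no possibility for $P_v$, which completes Case 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:genus}, and it gives part (2) for $n\ne0$. If two knots with $0$--surgery $Y$ are isotopic, then some homeomorphism of $Y$ carries a given dual of one to a given dual of the other. So by Lemma \ref{lemma:duals} and Proposition \ref{prop:zero}, $K_0$ is not isotopic to $K$, and the knots $J_0,J_1,J_2,\ldots$ are pairwise non-isotopic.
\end{proof}

\section{When the slope is two -- what remains}

Theorems \ref{thm:main} and \ref{thm:converse} say exactly when $K_n$ differs from $K$. They do not say that $n$ characterizes $K$ in the remaining cases, since another knot with the same surgery might arise in some other way. For doubled knots that is a separate problem, solved in the cases cited in Section 1. For the other unknotting number one knots a single integer slope is left. At that slope the cores of the surgeries on $m$ and $m'$ are isotopic, so the construction used here gives no information.

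\begin{quest}
Suppose $K$ has genus at least two and is unknotted by changing a positive crossing. Can the slope $2$ characterize $K$?
\end{quest}

By Corollary \ref{cor:main}, such a knot could have no negative unknotting crossing.

\end{document}
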